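\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf An elementary construction of blow up profiles for a reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iagar and S\'anchez that the equation
$$
\partial_tu=\partial_{xx}(u^m)+|x|^{\sigma}u^p
$$
has a compactly supported self-similar blow up solution whenever $1<p<m$ and $\sigma>0$. The proof needs no phase space analysis. It shoots over a compact interval of parameters, whose two endpoints are settled in a few lines, and it relies on one differential inequality. We also reprove by elementary means their classification of the profiles, with an explicit range of small $\sigma$ in which blow up is global.
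\end{abstract}

\section{Introduction}

This paper is concerned with self-similar blow up for the quasilinear equation
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+|x|^{\sigma}u^p, \qquad (x,t)\in\real\times(0,T),
\end{equation}
where $1<p<m$ and $\sigma>0$.

For $\sigma=0$, a compactly supported self-similar solution is constructed in \cite[Chapter 4]{S4}. The weighted case is harder, because the profiles are not monotone and may vanish at the origin. It was settled by Iagar and S\'anchez \cite{IS21}, who also found that the blow up set depends on the size of $\sigma$. Iagar, Latorre and S\'anchez \cite{ILS} extended these results to higher dimensions and to some negative $\sigma$, and the range $p<1$ is studied in \cite{IS20,IMS}. More recently, self-similar profiles were used in \cite{FIS} to obtain the blow up rate of general solutions.

The existence proofs in \cite{IS21,ILS}, which are the only ones known to us, convert the profile equation into a quadratic system in $\real^3$. They require a local study of all its critical points, including center manifolds and points at infinity, before any shooting takes place. Our aim is to show that, in the whole range covered by \cite{IS21}, this study can be dispensed with.

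\bigskip

\noindent\textbf{Main results.} The function
\begin{equation}\label{SSform}
u(x,t)=(T-t)^{-\alpha}f(\xi), \qquad \xi=|x|(T-t)^{\beta},
\end{equation}
with
$$
\alpha=\frac{\sigma+2}{L},\qquad \beta=\frac{m-p}{L},\qquad L=\sigma(m-1)+2(p-1),
$$
solves \eqref{eq1} for $x\neq0$ when its profile satisfies
\begin{equation}\label{SSODE}
(f^m)''-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0, \qquad \xi\geq0.
\end{equation}
Solutions of \eqref{SSODE} are taken continuous and nonnegative. They are classical where positive, and at their zeros the equation is read in the divergence form \eqref{flux} below. We keep the terminology of \cite{IS21}.

\begin{definition}\label{def1}
A solution $f$ of \eqref{SSODE} is a \textbf{good profile} if either

\indent (P1) $f(0)>0$ and $f'(0)=0$, or

\indent (P2) $f(0)=0$ and $(f^m)'(0)=0$.

\noindent It has an \textbf{interface} at $\eta\in(0,\infty)$ if $f(\eta)=(f^m)'(\eta)=0$ and $f>0$ on some interval $(\eta-\delta,\eta)$.
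\end{definition}

Our main purpose is a simple proof of the following result, which is \cite[Theorem 1.2]{IS21}.

\begin{theorem}[Existence]\label{th.exist}
Let $1<p<m$ and $\sigma>0$. Then Eq.~\eqref{SSODE} has a good profile with interface.
\end{theorem}

The entire proof is in Sections \ref{sec.flux} and \ref{sec.exist}. The later sections show that the other three theorems of \cite{IS21} are also within reach of elementary arguments. These involve two behaviors as $\xi\to0$, both of type (P2):
\begin{align}
f(\xi)&\sim\left[\frac{m-1}{2m(m+1)}\right]^{1/(m-1)}\xi^{2/(m-1)},\label{case1}\\
f(\xi)&\sim K\xi^{\nu}\quad\text{for some } K>0,\qquad \nu:=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-p}.\label{case2}
\end{align}

\begin{theorem}[Small $\sigma$]\label{th.small}
Let $\sigma_*$ be the positive root of
$$
(m-1)(3m+1)\,\sigma(\sigma+2)=4(p-1)(m-p).
$$
If $0<\sigma\leq\sigma_*$, then all good profiles with interface satisfy (P1).
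\end{theorem}

\begin{theorem}[Large $\sigma$]\label{th.large}
There are $0<\sigma^*\leq\sigma_1$, depending on $m$ and $p$, such that:

(a) for $\sigma=\sigma^*$, some good profile with interface satisfies \eqref{case1};

(b) for $\sigma>\sigma_1$, good profiles with interface exist and all of them satisfy \eqref{case2}.
\end{theorem}

\noindent\textbf{Remark. Blow up sets.} Fix $x\neq0$ in \eqref{SSform} and let $t\to T$. Then $u(x,t)$ grows like $(T-t)^{-\alpha}$ under (P1) and like $(T-t)^{-1/(m-1)}$ under \eqref{case1}. The blow up set is closed, so it equals $\real$ in both cases. A profile with interface satisfying \eqref{case2} gives instead $u\leq C|x|^{\nu}$, while $\|u(t)\|_\infty\to\infty$. Blow up then takes place only at space infinity.

\begin{theorem}[Decaying profiles]\label{th.decay}
For every $\sigma>0$, some good profile satisfies \eqref{case2} and
\begin{equation}\label{tail}
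f(\xi)\sim(p-1)^{-1/(p-1)}\xi^{-\sigma/(p-1)} \qquad\text{as } \xi\to\infty.
\end{equation}
If $\sigma\leq\sigma_*$, there is also a good profile satisfying \eqref{case1} and \eqref{tail}.
\end{theorem}

These statements contain \cite[Theorems 1.3--1.5]{IS21}. The word ``all'' in Theorem \ref{th.large}\,(b) is an improvement due to \cite[Theorem 1.3]{ILS}. The threshold $\sigma_*$ is not explicit in the statements of those papers.

\medskip

Let us describe the \emph{technique} and what it owes to earlier work. As in \cite{IS21}, we shoot backward from the interface. This idea, and the use of an integral equation near the interface, are classical for the porous medium equation \cite{AP71,GP76}. Two changes make the argument short.

\noindent $\bullet$ We rescale so that interface points $\eta\in(0,\infty)$ correspond to parameters $\eps\in(0,1)$, and the problem stays regular at $\eps=0$ and $\eps=1$. These two problems are the counterparts of the invariant planes in \cite[Propositions 3.4 and 3.5]{IS21}.

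\noindent $\bullet$ We do not ask where a trajectory ends. We only ask whether it violates the inequality $(f^m)'\leq\alpha\xi f$. Violation is plainly an open condition, so no list of possible limit behaviors is needed. The inequality itself appears in the proof of \cite[Proposition 5.1]{IS21}, as a bound for (P2) profiles.

In the classification, $X$, $Y$, $Z$ are the variables of \cite{IS21} up to constants, and Lemma \ref{lem.lower} plays the role of \cite[Lemma 5.5]{IS21}. The energy in Section \ref{sec.small} is a version, in Emden--Fowler variables, of the one used for $\sigma=0$ in \cite{S4} and \cite[Lemma 5.8]{IS21}. No result of these works is assumed. Apart from basic analysis and ODE theory we use only the Poincar\'e--Miranda theorem, and that only for Theorem \ref{th.large}\,(a).

\section{Self-similar profiles. The flux}\label{sec.flux}

This section contains two preliminary facts. Set
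$$
\gamma=\alpha+\beta,\qquad F=f^m,\qquad Z=\xi^{\sigma}f^{p-1}.
$$
In terms of the flux $J=F'+\beta\xi f$, Eq.~\eqref{SSODE} means that $F$ and $J$ are of class $C^1$ and
\begin{equation}\label{flux}
F'=J-\beta\xi f,\qquad J'=(\gamma-Z)f.
\end{equation}
A solution is a good profile exactly when $F'(0)=0$. We use this name also for solutions defined only on a bounded interval starting at $0$.

\begin{lemma}\label{lem.W}
Let $f$ be a solution on $[0,\eta)$, positive on $(0,\eta)$, with $F'(0)\leq0$. Then
$$
W:=\alpha\xi f-F'\geq0 \qquad\text{on } [0,\eta).
$$
\end{lemma}

\begin{proof}
Since $W=\gamma\xi f-J$, we have $W'=\gamma\xi f'+Zf$ on $(0,\eta)$. Wherever $W<0$ we have $f'>0$, hence $W'>0$. As $W(0)\geq0$, the function $W$ cannot become negative.
\end{proof}

\begin{lemma}\label{lem.zero}
Let $f$ be a solution on $[\xi_0,\xi_1)$, positive on $(\xi_0,\xi_1)$, with $\xi_0>0$ and $f(\xi_0)=0$. Then $F'(\xi_0)>0$.
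\end{lemma}

\begin{proof}
Otherwise $J(\xi_0)\leq0$. Integrating first $J'\leq\gamma f$ and then $F'\leq J-\beta\xi_0f$, we get
$$
F(\xi)\leq\big[\gamma(\xi-\xi_0)-\beta\xi_0\big]\int_{\xi_0}^{\xi}f.
$$
The right-hand side is negative for $\xi$ close to $\xi_0$, a contradiction.
\end{proof}

In particular, a good profile with interface at $\eta$ is positive on $(0,\eta)$, since $F'$ would vanish at its last zero in that interval.

\section{Existence of good profiles with interface}\label{sec.exist}

In this section we prove Theorem \ref{th.exist}. For $\eps\in[0,1]$ and $z\geq0$, consider the problem
\begin{equation}\label{shoot}
\left\{\begin{array}{l}
G'=\beta rg-j,\\[2pt]
j'=(1-\eps)|r|^{\sigma}g^p-\eps\gamma g,\\[2pt]
G(0)=j(0)=0,
\end{array}\right.
\qquad\text{where } G=g^m,\quad r=1-\eps z,
\end{equation}
and put $w=\alpha rg+G'=\gamma rg-j$.

For $0<\eps<1$, define $\eta,\lambda>0$ by
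$$
\eta^{L}=(1-\eps)^{m-1}\eps^{2-m-p},\qquad \lambda^{m-1}=\eps\eta^2,
$$
so that $\eps\eta^{\sigma}\lambda^{p-1}=1-\eps$. The substitution
\begin{equation}\label{change}
\xi=\eta(1-\eps z),\qquad f(\xi)=\lambda g(z),\qquad J(\xi)=\lambda\eta\, j(z)
\end{equation}
turns \eqref{shoot}, for $z\leq1/\eps$, into \eqref{flux} with $f(\eta)=F'(\eta)=0$. It gives $F'=-\lambda\eta\, G'$ and $W=\lambda\eta\, w$, and the origin $\xi=0$ corresponds to $z=1/\eps$.

We first solve \eqref{shoot}. The dependence on $\sigma$ will be used only in Subsection \ref{subsec.crit}.

\begin{lemma}\label{lem.shoot}
Let $I\subset(0,\infty)$ be a compact interval and $R=[0,1]\times I$. To each $(\eps,\sigma)\in R$ one can assign a solution of \eqref{shoot}, with $g>0$ on a maximal interval $(0,b)$, in such a way that:

(a) the set $\{(z,\eps,\sigma):0<z<b\}$ is open in $(0,\infty)\times R$, and $(G,j)$ is continuous on it;

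(b) $(G,j)$ is bounded for bounded $z$, uniformly on $R$, and if $b<\infty$ the solution extends to $z=b$ with $g(b)=0$.
\end{lemma}

\begin{proof}
Near $z=0$ we take $y=G'/g$ as the unknown. Choose $c>0$ with $2c\leq\beta\leq1/(2c)$ on $I$, and let $\mathcal Y=\{y\in C[0,\delta]:c\leq y\leq1/c\}$. For $y\in\mathcal Y$ set
\begin{align*}
g_y(z)&=\left(\frac{m-1}{m}\int_0^zy\right)^{1/(m-1)},\\
\mathcal Ty(z)&=\beta r(z)+\int_0^z\frac{g_y(t)}{g_y(z)}\Big[\eps\gamma-(1-\eps)r(t)^{\sigma}g_y(t)^{p-1}\Big]dt.
\end{align*}
Since $(g_y^m)'=yg_y$, a fixed point of $\mathcal T$ yields a solution of \eqref{shoot} with $g>0$ on $(0,\delta]$.

For small $\delta$ and $0<t\leq z\leq\delta$, the numbers $g_y(t)/g_y(z)$ and $g_y(t)^{p-1}$ lie in $(0,1]$. They are uniformly Lipschitz functions of $y$, because the exponential is Lipschitz on $(-\infty,0]$ and
$$
|\ln g_y-\ln g_{\bar y}|\leq\frac{\|y-\bar y\|_\infty}{(m-1)c}.
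$$
Hence $\|\mathcal Ty-\beta\|_\infty\leq C\delta$ and $\|\mathcal Ty-\mathcal T\bar y\|_\infty\leq C\delta\|y-\bar y\|_\infty$, with $C$ uniform on $R$. For small $\delta$, the map $\mathcal T$ is thus a uniform contraction of $\mathcal Y$. It depends continuously on $(\eps,\sigma)$, and therefore so does its fixed point.

We continue the solution beyond $z=\delta$ in the region $G>0$, where the system is locally Lipschitz in $(G,j)$. Then (a) is the usual continuous dependence theorem. Since $1<p<m$, the right-hand sides in \eqref{shoot} are bounded by $C(1+G+|j|)$ for bounded $z$, and Gronwall's inequality gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Fix $\sigma>0$. By Lemma \ref{lem.shoot}\,(a), the sets
\begin{align*}
\mathcal A&=\{\eps\in[0,1]:\ w(z)<0<r(z)\ \text{for some } z\in(0,b)\},\\
\mathcal B&=\{\eps\in(0,1]:\ b>1/\eps\ \text{and}\ G'(1/\eps)>0\}
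\end{align*}
are open in $[0,1]$.

\step{Step 1. The endpoints.} For $\eps=1$ we have $j<0$, so $G'>0$ and $w>0$ on $(0,\min\{b,1\}]$. Hence $b>1$ and $1\in\mathcal B\setminus\mathcal A$.

For $\eps=0$ we have $r=1$ and $j'=g^p$, so $j$ is positive and increasing. Suppose that $0\notin\mathcal A$, that is, $\gamma g\geq j$ on $(0,b)$. Then $g$ cannot return to zero, so $b=\infty$. But $j'\geq(j/\gamma)^p$ with $p>1$ forces $j$ to blow up at a finite $z$. Thus $0\in\mathcal A\setminus\mathcal B$.

\step{Step 2. Connectedness.} If $\eps\in\mathcal B\cap(0,1)$, the function $f$ in \eqref{change} is positive on $[0,\eta)$ and $F'(0)<0$. Lemma \ref{lem.W} gives $\eps\notin\mathcal A$. So $\mathcal A$ and $\mathcal B$ are disjoint, open and nonempty, and some $\eps\in(0,1)$ belongs to neither.

\step{Step 3. The profile.} Take any such $\eps$ and define $f$ by \eqref{change}. Since $\eps\notin\mathcal A$, we have $w\geq0$ on $[0,\min\{b,1/\eps\}]$. If $b<1/\eps$, then $f$ vanishes at $\xi_0=\eta(1-\eps b)>0$ with $F'(\xi_0)=-W(\xi_0)\leq0$, contrary to Lemma \ref{lem.zero}. Hence $f$ is defined on $[0,\eta]$ and positive on $(0,\eta)$, and $F'(0)=-W(0)\leq0$.

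If $F'(0)<0$, then $F(0)>0$ because $F\geq0$, and so $\eps\in\mathcal B$. Therefore $F'(0)=0$. Extended by zero for $\xi>\eta$, the function $f$ is a good profile with interface.
\end{proof}

\section{Blow up profiles for small $\sigma$}\label{sec.small}

We turn to the classification, starting with Theorem \ref{th.small}. From now on a dot denotes the derivative with respect to $s=\ln\xi$, and $X=m\xi^{-2}f^{m-1}$. We shall use the identities
\begin{equation}\label{ident}
(m-1)\alpha-2\beta=1,\qquad (p-1)\alpha+\sigma\beta=1.
\end{equation}
For a good profile positive on $(0,\eta)$, Lemma \ref{lem.W} says that $(mf^{m-1})'\leq(m-1)\alpha\xi$. Hence
\begin{equation}\label{upper}
mf(\xi)^{m-1}\leq mf(0)^{m-1}+\frac{(m-1)\alpha}{2}\,\xi^2,\qquad 0\leq\xi<\eta.
\end{equation}

Let $\theta=\sigma/(p-1)$, $h=\xi^{\theta}f$ and $H=h^m$. With $\mu=(m-1)\theta+2$ and $\kappa=m\theta(m\theta+1)$, Eq.~\eqref{SSODE} becomes
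\begin{equation}\label{EF}
e^{-\mu s}\big[\ddot H-(2m\theta+1)\dot H+\kappa H\big]+\beta\dot h+h^p-\frac{h}{p-1}=0.
\end{equation}
We introduce the energy
$$
E=\frac{e^{-\mu s}}{2}\big(\dot H^2+\kappa H^2\big)+V(h),\qquad
V(h)=\frac{m\,h^{m+p}}{m+p}-\frac{m\,h^{m+1}}{(m+1)(p-1)},
$$
and denote by $h_1$ the positive zero of $V$. Multiplying \eqref{EF} by $\dot H$ and using $e^{-\mu s}\dot H=X\dot h$, we obtain
\begin{equation}\label{dE}
\dot E=-\beta\Big(1-\frac{X}{X_0}\Big)mh^{m-1}\dot h^2-\frac{\mu\kappa}{2}e^{-\mu s}H^2,
\qquad X_0:=\frac{2\beta}{(3m+1)\theta}.
\end{equation}

\begin{lemma}\label{lem.E}
Let $f$ be a (P2) profile on $[0,\xi_1]$ with $0<X\leq X_0$ on $(0,\xi_1)$. Then $E$ is negative and decreasing on $(0,\xi_1)$, and $0<h(\xi_1)<h_1$.
\end{lemma}

\begin{proof}
The first term of $E$ equals $\frac12\xi^{(m+1)\theta}[(F'+m\theta F/\xi)^2+\kappa(F/\xi)^2]$, so $E\to0$ as $\xi\to0$. By \eqref{dE}, $E$ is strictly decreasing. Since $V(h)\leq E$, we get $V(h(\xi_1))<0$.
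\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
The condition $\sigma\leq\sigma_*$ is equivalent to $(m-1)\alpha/2\leq X_0$. By \eqref{upper}, a (P2) profile with interface at $\eta$ would then satisfy $0<X\leq X_0$ on $(0,\eta)$. Lemma \ref{lem.E} would give $f(\eta)>0$, which is false.
\end{proof}

\section{Profiles with $f(0)=0$}\label{sec.large}

This section contains the proofs of Theorems \ref{th.large} and \ref{th.decay}. Where $f>0$, put $q=\xi f'/f$ and $Y=Xq=F'/(\xi f)$. Then
\begin{equation}\label{XZ}
\dot X=X\big[(m-1)q-2\big],\qquad \dot Z=Z\big[\sigma+(p-1)q\big],
\end{equation}
and Eq.~\eqref{SSODE} takes either of the forms
\begin{equation}\label{qY}
\dot q=q-mq^2+\frac{\alpha-\beta q-Z}{X},\qquad \dot Y=\alpha-Z-Y-q(Y+\beta).
\end{equation}
The second one can be rewritten as
\begin{equation}\label{log}
\frac{d}{ds}\Big[\beta\ln(\xi^{-\nu}f)+Y\Big]=-Z-Y(q+1).
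\end{equation}
We also set
$$
X_*=\frac{m-1}{2(m+1)},\qquad Z_*=\frac{1}{2(m-1)}.
$$
Thus \eqref{case1} means $X\to X_*$, whereas \eqref{case2} implies $X\to0$ because $\nu>2/(m-1)$.

\subsection{Behavior at the origin}

\begin{lemma}\label{lem.origin}
Let $f$ be a good profile on $[0,\xi_1]$, positive on $(0,\xi_1)$.

(a) We have $q<\nu$ on $(0,\xi_1)$.

(b) If $f(0)=0$, then $f$ satisfies \eqref{case1} or \eqref{case2}.

(c) If $Z\leq Z_*$ on $(0,\xi_1)$ and $X(\xi_1)\leq X_*/2$, then $f$ satisfies \eqref{case2}.
\end{lemma}

\begin{proof}
(a) Wherever $q\geq\nu>2/m$, \eqref{qY} gives $\dot q\leq-mq^2/2$. Going backward from such a point, $q$ would become infinite at a finite $s$, which is impossible.

\medskip

(b) We compare $P=mf^{m-1}$ with parabolas. It solves
$$
P''+\frac{P'}{P}\Big(\frac{P'}{m-1}+\beta\xi\Big)=(m-1)(\alpha-Z).
$$
For $c>0$ let $D=P-c\xi^2=\xi^2(X-c)$. By \eqref{ident}, at any critical point of $D$ in $(0,\xi_1)$ we have
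\begin{equation}\label{D}
D''=1-\frac{c}{X_*}-(m-1)Z+\Big(\frac{4c}{m-1}+2\beta\Big)\Big(1-\frac cX\Big).
\end{equation}
Suppose that $\liminf X<c<\limsup X$ as $\xi\to0$, for some $c\neq X_*$. Then $D$ has positive local maxima and negative local minima arbitrarily close to the origin, where $Z\to0$. But \eqref{D} excludes such maxima if $c<X_*$, and such minima if $c>X_*$. So $X$ has a limit $\ell$ as $\xi\to0$, which is finite by \eqref{upper}.

If $\ell>0$, then $f\sim C\xi^k$ with $k=2/(m-1)$ and $C>0$. Integrating the two equations in \eqref{flux} from $0$, we find
$$
F(\xi)\sim\frac{(\alpha-k\beta)\,C}{(k+1)(k+2)}\,\xi^{k+2}=\frac{X_*}{m}\,C\xi^{km}.
$$
Hence $mC^{m-1}=X_*$, which is \eqref{case1}.

If $\ell=0$, fix $q_0\in(2/(m-1),\nu)$. By \eqref{qY}, there is $s_0$ such that $\dot q\geq1$ whenever $s\leq s_0$ and $0\leq q\leq q_0$. If $q\leq q_0$ at some $s\leq s_0$, it follows that $q<0$ near $s=-\infty$, contradicting $f(0)=0$. Hence $q_0<q<\nu$ for $s\leq s_0$. By \eqref{XZ}, the functions $X$, $Y$ and $Z$ then decay exponentially as $s\to-\infty$. Now \eqref{log} shows that $\ln(\xi^{-\nu}f)$ has a finite limit, which is \eqref{case2}.

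\medskip

(c) Suppose that \eqref{case2} fails, so that $f$ satisfies \eqref{case1} or (P1), and take $c=X_*/2$. Then $D(\xi)>D(0)\geq0$ for small $\xi>0$. This is clear under \eqref{case1}. Under (P1) it follows from $D'(0)=0$ and $D''(0)=(m-1)\alpha-X_*>0$. As $D(\xi_1)\leq0$, the function $D$ has a positive interior maximum. There \eqref{D} gives $D''>1/2-(m-1)Z\geq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{th.large}\,(b) and \ref{th.decay}}

We first show that a profile with interface cannot fall too steeply.

\begin{lemma}\label{lem.lower}
A good profile with interface at $\eta$ satisfies $-2-\gamma/X<q\leq\alpha/X$ on $(0,\eta)$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{lem.W}. The lower bound says that $U:=Y+2X+\gamma$ is positive. Wherever $U\leq0$ we have $Y<-\gamma$ and $q(Y+\beta)\geq-2Y$. By \eqref{XZ} and \eqref{qY}, at such points
$$
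\dot U\leq\alpha+(2m-1)Y<0.
$$
So if $U\leq0$ at one point, then $Y<-\gamma$ from there up to $\eta$. On that interval $f$ decreases, and $J(\eta)=0$ gives
$$
\alpha\xi f(\xi)\leq-(Y+\beta)\,\xi f(\xi)=-J(\xi)\leq\gamma\int_\xi^\eta f\leq\gamma(\eta-\xi)f(\xi).
$$
This fails for $\xi$ close to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.large}\,(b)]
Let $f$ be a good profile with interface that does not satisfy \eqref{case2}. In view of Theorem \ref{th.exist}, it suffices to bound $\sigma$ in terms of $m$ and $p$. The exponents $\alpha$, $\beta$, $\gamma$ are bounded independently of $\sigma$, and the positive constants $C_1$, $C_2$, $\tau$ below depend only on $m$ and $p$.

By Lemma \ref{lem.origin}\,(b), $X$ tends to $X_*$ or to $\infty$ at the origin. It vanishes at the interface. Let $s_2$ be the first value of $s$ where $X=X_*/4$, and let $s_1$ be the last value before $s_2$ where $X=X_*/2$. Lemma \ref{lem.lower} gives $|q|\leq C_1$ on $(-\infty,s_2]$, and then \eqref{XZ} gives $s_2-s_1\geq\tau$.

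We may assume that $\sigma\geq2(p-1)C_1$, so that $\dot Z\geq\sigma Z/2$ on $(-\infty,s_2]$. In particular $Z$ increases there, and $Z(s_1)>Z_*$ by Lemma \ref{lem.origin}\,(c). Since $|Y|\leq C_1X_*/2$ on $[s_1,s_2]$, we deduce from \eqref{qY} that
$$
\frac{\sigma Z_*\tau^2}{4}\leq\int_{s_1}^{s_1+\tau}Z\,ds=\int_{s_1}^{s_1+\tau}\big[\alpha-Y-q(Y+\beta)-\dot Y\big]ds\leq C_2.
$$
This is the required bound $\sigma\leq\sigma_1(m,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.decay}]
We construct the profiles near the origin and then follow them with the energy $E$.

\step{Step 1. A profile satisfying \eqref{case1}.} For $a\in(0,1]$, solve \eqref{flux} with $f(0)=a$ and $J(0)=0$. By \eqref{upper}, there is $\xi_0>0$ independent of $a$ such that $Z\leq Z_*$ for $\xi\leq\xi_0$, as long as $f>0$. By Lemma \ref{lem.origin}\,(c), the solution reaches $\xi_0$ with $X>X_*/2$ throughout. The pairs $(F,J)$ are bounded in $C^1[0,\xi_0]$. Along a sequence $a\to0$ they converge to a (P2) profile with $X\geq X_*/2$, which satisfies \eqref{case1} by Lemma \ref{lem.origin}\,(b).

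\step{Step 2. Profiles satisfying \eqref{case2}.} Given $K>0$, choose $\xi_0>0$ with $K^{p-1}\xi_0^{1/\beta}<\alpha$. For $\delta\in(0,\xi_0)$, solve \eqref{SSODE} forward from $\xi=\delta$ with data $f=K\delta^\nu$ and $q=\nu$. Since $\dot q<0$ when $q=\nu$, we have $q\leq\nu$. By \eqref{ident},
\begin{equation}\label{Kbound}
f\leq K\xi^\nu,\qquad X\leq mK^{m-1}\xi^{1/\beta},\qquad Z\leq K^{p-1}\xi^{1/\beta}.
\end{equation}
For $\xi\leq\xi_0$ we thus have $Z<\alpha$, so $\dot q>0$ when $q=0$. Hence the solution reaches $\xi_0$ with $0<q\leq\nu$. Integrating \eqref{log}, and recalling that $J=(Y+\beta)\xi f$, we get
$$
\Big|\ln\frac{f}{K\xi^\nu}\Big|\leq C\xi^{1/\beta},\qquad 0\leq J\leq C\xi^{\nu+1}\qquad\text{on } [\delta,\xi_0],
$$
with $C$ independent of $\delta$. By the Arzel\`a--Ascoli theorem, along a sequence $\delta\to0$ we obtain a (P2) profile satisfying \eqref{case2} with this $K$.

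\step{Step 3. Positivity.} Extend any of these profiles to its maximal interval of positivity $(0,\eta)$. As in Lemma \ref{lem.shoot}\,(b), either $\eta=\infty$ or $f(\eta)=0$. If $\sigma\leq\sigma_*$, then $X\leq X_0$ on $(0,\eta)$ by \eqref{upper}.

The same bound holds for any $\sigma$ if $f$ comes from Step 2 with $K$ small. Indeed, \eqref{Kbound} holds on $(0,\eta)$ by Lemma \ref{lem.origin}\,(a). At a first point $\xi_1$ where $X=X_0$, \eqref{Kbound} and Lemma \ref{lem.E} would give
$$
X_0\leq mK^{m-1}\xi_1^{1/\beta}\qquad\text{and}\qquad X_0\leq mh_1^{m-1}\xi_1^{-\mu},
$$
which are incompatible for small $K$. In both situations Lemma \ref{lem.E} yields $\eta=\infty$.

\step{Step 4. The tail.} For $s\geq0$ we have $V(h)\leq E\leq E|_{s=0}<0$. So $h$ stays in a compact subset of $(0,\infty)$, and $X=me^{-\mu s}h^{m-1}\to0$. Since $E$ is bounded below, \eqref{dE} gives $\dot h\in L^2(0,\infty)$.

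Let $s_n\to\infty$ be any sequence along which $h$ converges, say to $\ell>0$. Then $h(s_n+\cdot)\to\ell$ uniformly on $[0,1]$. Test \eqref{EF} against $\varphi(s-s_n)$, where $\varphi\in C_c^\infty(0,1)$ has integral one, and move all derivatives off $h$ and $H$ by integration by parts. In the limit we get $\ell^p=\ell/(p-1)$. Thus $h\to(p-1)^{-1/(p-1)}$, which is \eqref{tail}.
\end{proof}

\subsection{The critical behavior. Proof of Theorem \ref{th.large}\,(a)}\label{subsec.crit}

We use the Poincar\'e--Miranda theorem \cite{Ku} in the following form. Let $\phi$ and $\psi$ be continuous on a closed rectangle. Suppose that $\phi$ is positive on one side and negative on the opposite side, and that $\psi$ has the same property on the other two sides. Then $\phi$ and $\psi$ have a common zero.

\begin{proof}[Proof of Theorem \ref{th.large}\,(a)]
Take $\sigma_1\geq\sigma_*$ as in part (b), and apply Lemma \ref{lem.shoot} on $R=[0,1]\times[\sigma_*,\sigma_1+1]$. The conditions defining $\mathcal A$ and $\mathcal B$ in Section \ref{sec.exist} now define disjoint open subsets of $R$, which contain the sides $\eps=0$ and $\eps=1$ respectively. Each point of the compact set $S=R\setminus(\mathcal A\cup\mathcal B)$ gives a good profile with interface. On $S$ the parameter $\eps$ stays away from $0$ and $1$, so by Lemma \ref{lem.shoot}\,(b) these profiles have a common bound $M$.

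Suppose that none of them satisfies \eqref{case1}. By Lemma \ref{lem.origin}\,(b), $S$ is the disjoint union of the set $S_1$ where (P1) holds and the set $S_2$ where \eqref{case2} holds. The set $S_1$ is open in $S$, being defined by $b>1/\eps$. Given a point of $S_2$, choose $\xi_1\in(0,\min\{1,\eta\})$ so small that
$$
X(\xi_1)<X_*/2,\qquad \xi_1^{\sigma_*}M^{p-1}\leq Z_*.
$$
Then Lemma \ref{lem.origin}\,(c) applies at all nearby points of $S$. So $S_2$ is open in $S$ as well, and both sets are compact.

By Theorem \ref{th.small} and part (b), the compact subsets
$$
\Gamma_1=S_1\cup\{\sigma=\sigma_*\},\qquad \Gamma_2=S_2\cup\{\sigma=\sigma_1+1\}
$$
of $R$ are disjoint. The Poincar\'e--Miranda theorem therefore applies to
$$
\phi=\dist(\cdot,R\setminus\mathcal A)-\dist(\cdot,R\setminus\mathcal B),\qquad
\psi=\dist(\cdot,\Gamma_1)-\dist(\cdot,\Gamma_2).
$$
But $\phi$ vanishes only on $S$, and $\psi\neq0$ on $S\subset\Gamma_1\cup\Gamma_2$. This contradiction shows that \eqref{case1} holds at some $(\eps,\sigma^*)\in S$. Finally, $\sigma^*\leq\sigma_1$ by part (b).
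\end{proof}

\end{document}
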